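\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dint}{\mathrm{d}}

\begin{document}

\title[Jawerth--Franke embeddings for Lipschitz spaces]{An elementary proof of the sharp Jawerth--Franke embeddings for Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Jawerth--Franke type embeddings between Besov and logarithmic Lipschitz spaces due to Dom\'inguez, Haroske and Tikhonov. Starting from the definitions, and using only the inequalities of H\"older and Young, we obtain on both $\R^d$ and $\T^d$:
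\begin{enumerate}
\item the embeddings in the full range of parameters;
\item their optimality, including the endpoint values of the integrability.
\end{enumerate}
The proof needs no interpolation, wavelets, rearrangements or Littlewood--Paley theorem, and it does not assume the classical Jawerth--Franke embeddings.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, the condition $\omega_\alpha(f,t)_p\le Ct^\alpha$ on the modulus of smoothness of order $\alpha>0$ describes the Sobolev space $H^\alpha_p$. Allowing a logarithmic factor on the right leads to the Lipschitz spaces $\Lip^{(\alpha,-b)}_{p,q}$, which appear in limiting Sobolev embeddings \cite{BW} and in the theory of envelopes \cite{Haroske}. (All spaces are defined in Section 2.) For Sobolev spaces, the comparison with Besov spaces of different integrability is due to Jawerth \cite{Jawerth} and Franke \cite{Franke}: if $1\le p_0<p<p_1\le\infty$, then
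\begin{equation}\label{JFclassical}
B^{\alpha+d(1/p_0-1/p)}_{p_0,p}\hookrightarrow H^\alpha_p\hookrightarrow B^{\alpha+d(1/p_1-1/p)}_{p_1,p}.
\end{equation}
A proof of \eqref{JFclassical} by wavelets and rearrangements was given by Vyb\'iral \cite{Vybiral}.

The first main result of Dom\'inguez, Haroske and Tikhonov \cite{DHT} is the analogue of \eqref{JFclassical} for Lipschitz spaces. Write $s_i=\alpha+d(1/p_i-1/p)$ and let $0<q\le\infty$, $b>1/q$. Then \cite[Theorem 4.4]{DHT} states that
\begin{equation}\label{JF1}
B^{s_0,-b+1/\min\{p,q\}}_{p_0,q}\hookrightarrow \Lip^{(\alpha,-b)}_{p,q}\hookrightarrow B^{s_1,-b+1/\max\{p,q\}}_{p_1,q}
\end{equation}
and
\begin{equation}\label{JF2}
B^{s_0,-b+1/q}_{p_0,\min\{p,q\}}\hookrightarrow \Lip^{(\alpha,-b)}_{p,q}\hookrightarrow B^{s_1,-b+1/q}_{p_1,\max\{p,q\}}.
\end{equation}
By \cite[Theorem 9.1]{DHT}, the logarithmic exponents in \eqref{JF1} and the fine indices in \eqref{JF2} are optimal on $\R^d$ when $\frac{2d}{d+1}<p_0$ and $p_1<\infty$. The aim of this note is a simple, self-contained proof of both theorems; see Theorems \ref{ThmJF} and \ref{ThmSharp}. The restrictions on $p_0$ and $p_1$ in the second one turn out to be unnecessary.

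Let us recall the earlier proofs. In \cite{DHT}, the modulus of smoothness is identified with a $K$-functional, and limiting interpolation is applied to \eqref{JFclassical}. The resulting spaces are estimated through reiteration formulas and interpolation of vector-valued sequence spaces. Optimality is a separate argument, based on general monotone Fourier transforms and on two characterizations of weighted Hardy-type inequalities. Later, Dom\'inguez and Tikhonov \cite{DT} introduced truncated Besov and Triebel--Lizorkin spaces and showed that Lipschitz spaces belong to the second scale. They proved Jawerth--Franke embeddings between these scales using rearrangement estimates, and thereby refined \eqref{JF1} and \eqref{JF2}; see \cite[Theorem 13.1 and Corollary 13.4]{DT}. The block norms of Section 2.2 are theirs, and our central estimate \eqref{Sandwich} is in substance their refinement, for $p_0\ge1$. What we contribute is the route to it.

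The idea is to bound the single function $\Delta^\alpha_hf$ in $L_p$ from above and below, without ever characterizing the Lipschitz space. This requires only the case $\alpha=0$ of \eqref{JFclassical}, which follows in a few lines from a telescoping sum and duality (Lemma \ref{LemLp}). Since $\Delta_h^\alpha$ has size about $\min\{1,2^j|h|\}^\alpha$ on the $j$-th dyadic piece of $f$ (Lemma \ref{LemDiff}), integration in the step length gives \eqref{Sandwich}. The four embeddings then reduce to H\"older's inequality for finite sums. Moreover, the two sides of \eqref{Sandwich} are equivalent on sums of dilated bumps, so optimality reduces to the cases of equality in H\"older's inequality.

The individual devices are known. The telescoping inequality is a standard tool for dyadic sums, used for instance in the theory of Wolff potentials \cite{COV}. Lemma \ref{LemDiff} is a dyadic form of the Nikol'skii--Stechkin--Boas inequality, cf.\ \cite[Section 2.1]{KT}. Passing from embeddings to estimates for moduli of smoothness is familiar from Ul'yanov and Kolyada inequalities \cite{Trebels, KT}. Sums of dilated bumps are the usual test functions for Sobolev-type embeddings, cf.\ \cite{SickelTriebel}. We prove everything that we use from these sources.

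Sections 2--5 contain the complete proof. Section 6, which is not needed for it, derives three other embedding theorems of \cite{DHT} by the same method.

\section{Preliminaries}

\subsection{Function spaces}
All spaces are taken over $\X$, which is either $\R^d$ or $\T^d=\R^d/2\pi\Z^d$. We write $\|\cdot\|_p$ for the norm of $L_p(\X)$, $p'$ for the conjugate exponent, and $a_+=\max\{a,0\}$. The constants in $\lesssim$ and $\asymp$ depend only on the fixed parameters and cut-off functions. The spectrum of a (tempered or periodic) distribution is the support of its Fourier transform, and $\chi(D)$ is the Fourier multiplier with symbol $\chi$.

Fix a real $\varphi_0\in C^\infty(\R^d)$ with $\varphi_0(\xi)=1$ for $|\xi|\le5/4$ and $\varphi_0(\xi)=0$ for $|\xi|\ge3/2$. Put $\varphi_j(\xi)=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$ for $j\ge1$, and
\[
f_j=\varphi_j(D)f,\qquad j\ge0.
\]
Then $f=\sum_jf_j$ in the sense of distributions. For $1\le p\le\infty$, $0<r\le\infty$ and $s,\gamma\in\R$, the \emph{Besov space} $B^{s,\gamma}_{p,r}$ is defined by the quasi-norm
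\[
\|f\|_{B^{s,\gamma}_{p,r}}=\big\|\big(2^{js}(1+j)^\gamma\|f_j\|_p\big)_{j\ge0}\big\|_{\ell_r},
\]
and $B^s_{p,r}=B^{s,0}_{p,r}$. As usual, the choice of the resolution of unity is immaterial.

For $\alpha>0$, $h\in\R^d$ and $t>0$, let
\[
\Delta_h^\alpha f(x)=\sum_{\nu=0}^\infty(-1)^\nu\binom{\alpha}{\nu}f(x+(\alpha-\nu)h),\qquad
\omega_\alpha(f,t)_p=\sup_{|h|\le t}\|\Delta^\alpha_hf\|_p.
\]
Since $|\binom{\alpha}{\nu}|\lesssim\nu^{-1-\alpha}$ for $\nu\ge1$, the operator $\Delta^\alpha_h$ is a convolution with a finite measure. In particular, $(\Delta_h^\alpha f)_j=\Delta_h^\alpha f_j$. Its symbol is $m_\alpha(h\cdot\xi)$, where
\[
m_\alpha(s)=e^{i\alpha s}(1-e^{-is})^\alpha
\]
(principal branch). For $0<q\le\infty$ and $b>1/q$, the \emph{Lipschitz space} $\Lip^{(\alpha,-b)}_{p,q}$ consists of those $f\in L_p$ for which
\[
\|f\|_{\Lip^{(\alpha,-b)}_{p,q}}=\|f\|_p+\big\|(1-\log t)^{-b}\,t^{-\alpha}\omega_\alpha(f,t)_p\big\|_{L_q((0,1],\,\dint t/t)}<\infty.
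\]

If $\chi\in C_c^\infty(\R^d)$ and $j\ge0$, then $\chi(2^{-j}D)$ is the convolution with $2^{jd}K(2^j\cdot)$ for a Schwartz function $K$, or with its periodization if $\X=\T^d$. In both cases the kernel has $L_1$-norm $\lesssim1$ and $L_\infty$-norm $\lesssim2^{jd}$. Young's inequality therefore gives
\begin{equation}\label{Young}
\|\chi(2^{-j}D)g\|_v\lesssim2^{jd(1/u-1/v)}\|g\|_u,\qquad1\le u\le v\le\infty.
\end{equation}
The constant is uniform over symbols $\chi$ supported in a fixed ball and having uniformly bounded derivatives of each order. Take $\chi=1$ near $\{|\xi|\le2\}$, and apply \eqref{Young} to $\chi$ and to $\xi_l\chi$. This yields the inequalities of Nikol'skii and Bernstein: if $g\in L_u$ has spectrum in $\{|\xi|\le2^{j+1}\}$, then
\begin{equation}\label{Nik}
\|g\|_v\lesssim2^{jd(1/u-1/v)}\|g\|_u,\qquad1\le u\le v\le\infty,
\end{equation}
and $\|\nabla g\|_u\lesssim2^j\|g\|_u$, whence
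\begin{equation}\label{Bern}
\|g(\cdot+y)-g\|_u\lesssim\min\{1,2^j|y|\}\|g\|_u,\qquad y\in\R^d.
\end{equation}

\subsection{Block norms}
For $n\ge0$, let $I_n=\{j\in\Z:2^n\le1+j<2^{n+1}\}$. This set has $2^n$ elements. Following \cite{DT}, for $\gamma\in\R$, $0<\tau,q\le\infty$ and a sequence $x=(x_j)_{j\ge0}$ we put
\[
\|x\|_{\gamma,\tau,q}=\big\|\big(2^{n\gamma}\|x\|_{\ell_\tau(I_n)}\big)_{n\ge0}\big\|_{\ell_q}.
\]
Given $\alpha$ and $p$, we attach to a distribution $f$ and an exponent $1\le u\le\infty$ the sequence
\[
c(f;u)=\big(2^{j(\alpha+d/u-d/p)}\|f_j\|_u\big)_{j\ge0}.
\]
Since $1+j\asymp2^n$ on $I_n$, we have
\begin{equation}\label{BesovSeq}
\|f\|_{B^{\alpha+d(1/u-1/p),\gamma}_{u,r}}\asymp\|c(f;u)\|_{\gamma,r,r}.
\end{equation}
We shall also use that, for $\varepsilon>0$, $0<q\le\infty$ and $y_m\ge0$,
\begin{equation}\label{Conv}
\Big\|\Big(\sum_{m}2^{-\varepsilon|n-m|}y_m\Big)_n\Big\|_{\ell_q}\lesssim\|y\|_{\ell_q}.
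\end{equation}
This is the triangle inequality for $\|\cdot\|_{\ell_q}^{\min\{1,q\}}$, applied to the shifts of $y$.

\section{Auxiliary lemmas}

The first lemma is the case $\alpha=0$ of \eqref{JFclassical}.

\begin{lem}\label{LemLp}
Let $1\le p_0<p<p_1\le\infty$. Then, for every $g\in L_p$,
\begin{equation}\label{Lp}
\big\|\big(2^{jd(1/p_1-1/p)}\|g_j\|_{p_1}\big)_j\big\|_{\ell_p}\lesssim\|g\|_p\lesssim\big\|\big(2^{jd(1/p_0-1/p)}\|g_j\|_{p_0}\big)_j\big\|_{\ell_p}.
\end{equation}
\end{lem}

\begin{proof}
Let $G_j\in L_{p_0}$, $j\ge0$, be any functions with spectra in $\{|\xi|\le2^{j+1}\}$. Put $\sigma=d(1/p_0-1/p)$ and $a_j=2^{j\sigma}\|G_j\|_{p_0}$. We claim that
\begin{equation}\label{Claim}
\Big\|\sum_j|G_j|\Big\|_p\lesssim\|a\|_{\ell_p}.
\end{equation}
Set $v=(p-1)p_0'\in(p,\infty]$ and $\varepsilon=d(1/p-1/v)>0$. Then $(p-1)\varepsilon=\sigma$, and $\|G_j\|_v\lesssim2^{j\varepsilon}a_j$ by \eqref{Nik}. The sums $S_k=\sum_{j\le k}|G_j|$, with $S_{-1}=0$, satisfy $S_k^p-S_{k-1}^p\le p|G_k|S_k^{p-1}$. Summing over $k$ and using H\"older's inequality, we get
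\[
\Big\|\sum_j|G_j|\Big\|_p^p\le p\sum_k\|G_k\|_{p_0}\|S_k\|_v^{p-1}\lesssim\sum_ka_k\Big(\sum_{j\le k}2^{-\varepsilon(k-j)}a_j\Big)^{p-1}.
\]
By H\"older's inequality and \eqref{Conv}, the last sum is $\lesssim\|a\|_{\ell_p}^p$. This proves \eqref{Claim}. The choice $G_j=g_j$ gives the right-hand inequality in \eqref{Lp}.

The left-hand inequality is dual to \eqref{Claim}. Take finitely many $w_j\in L_{p_1'}$ and put $G_j=2^{jd(1/p_1-1/p)}\varphi_j(D)w_j$. By \eqref{Claim} for the exponents $1\le p_1'<p'<\infty$, and by \eqref{Young},
\[
\Big|\sum_j2^{jd(1/p_1-1/p)}\int_\X g_j\overline{w_j}\Big|=\Big|\int_\X g\sum_j\overline{G_j}\Big|\lesssim\|g\|_p\,\big\|(\|w_j\|_{p_1'})_j\big\|_{\ell_{p'}}.
\]
It remains to take the supremum over all $(w_j)$ for which the last factor is at most $1$.
\end{proof}

Next we estimate fractional differences of a dyadic piece. Here $e_1,\dots,e_d$ is the standard basis of $\R^d$.

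\begin{lem}\label{LemDiff}
Let $\alpha>0$, $1\le u\le\infty$, $j\ge0$, and let $g\in L_u$ have spectrum in $\{|\xi|\le2^{j+1}\}$. Then
\begin{equation}\label{DiffUp}
\|\Delta^\alpha_hg\|_u\lesssim\min\{1,2^j|h|\}^\alpha\|g\|_u,\qquad h\in\R^d.
\end{equation}
If the spectrum of $g$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, then also
\begin{equation}\label{DiffLow}
(2^jt)^\alpha\|g\|_u\lesssim\sum_{l=1}^d\|\Delta^\alpha_{te_l}g\|_u,\qquad0<t\le2^{-j}.
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta_h^\alpha=(\Delta_h^{\alpha/k})^k$ for every positive integer $k$, and differences do not enlarge the spectrum. So it suffices to prove \eqref{DiffUp} for $0<\alpha<1$. Since $\sum_{\nu\ge0}(-1)^\nu\binom{\alpha}{\nu}=0$, it follows from \eqref{Bern} that
\[
\|\Delta_h^\alpha g\|_u\le\sum_{\nu\ge1}\Big|\binom{\alpha}{\nu}\Big|\,\|g(\cdot-\nu h)-g\|_u\lesssim\|g\|_u\sum_{\nu\ge1}\frac{\min\{1,\nu2^j|h|\}}{\nu^{1+\alpha}}.
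\]
Splitting the last sum at $\nu=(2^j|h|)^{-1}$ gives \eqref{DiffUp}.

To prove \eqref{DiffLow}, we divide by the symbol. For $|s|<2\pi$,
\[
m_\alpha(s)=(is)^\alpha\mu(s),\qquad\mu(s)=e^{i\alpha s/2}\Big(\frac{\sin(s/2)}{s/2}\Big)^\alpha,
\]
and $\mu$ is smooth and has no zeros there. Choose $\chi_l\in C_c^\infty(\{|\xi|<3,\ \xi_l\ne0\})$ with $\chi_1+\dots+\chi_d=1$ near $\{1/2\le|\xi|\le2\}$. The symbols
\[
M_{l,\delta}(\xi)=\frac{\chi_l(\xi)}{(i\xi_l)^\alpha\mu(\delta\xi_l)},\qquad0\le\delta\le1,
\]
have derivatives of each order bounded uniformly in $\delta$. For $\delta=2^jt$ we have $M_{l,\delta}(2^{-j}\xi)\,m_\alpha(t\xi_l)=\delta^\alpha\chi_l(2^{-j}\xi)$. Hence
\[
\delta^\alpha g=\sum_{l=1}^dM_{l,\delta}(2^{-j}D)\Delta_{te_l}^\alpha g,
\]
and \eqref{DiffLow} follows from \eqref{Young}.
\end{proof}

The last lemma compares block norms.

\begin{lem}\label{LemSeq}
Let $\gamma_i\in\R$ and $0<\tau_i,q_i\le\infty$ for $i=0,1$, and put $\delta=\gamma_0-\gamma_1-(1/\tau_1-1/\tau_0)_+$. Then
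\begin{equation}\label{Seq}
\|x\|_{\gamma_1,\tau_1,q_1}\lesssim\|x\|_{\gamma_0,\tau_0,q_0}
\end{equation}
holds for all $x$ if $\delta>0$, or if $\delta=0$ and $q_0\le q_1$. In all other cases it fails, even for finitely supported non-negative $x$.
\end{lem}

\begin{proof}
On each block, $\|x\|_{\ell_{\tau_1}(I_n)}\le2^{n(1/\tau_1-1/\tau_0)_+}\|x\|_{\ell_{\tau_0}(I_n)}$. Equality holds for constant vectors if $\tau_1\le\tau_0$, and for vectors with one non-zero entry otherwise. Writing $y_n=2^{n\gamma_0}\|x\|_{\ell_{\tau_0}(I_n)}$, we see that \eqref{Seq} is equivalent to
\[
\|(2^{-n\delta}y_n)_n\|_{\ell_{q_1}}\lesssim\|y\|_{\ell_{q_0}}.
\]
This is clear in the two stated cases. Conversely, unit vectors $y$ force $\delta\ge0$, and if $\delta=0$ then the vectors $y=(1,\dots,1,0,\dots)$ force $q_0\le q_1$.
\end{proof}

\section{Embeddings between Besov and Lipschitz spaces}

\subsection{From Lebesgue spaces to Lipschitz spaces}
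We first show that any inequality of the type \eqref{Lp} has a counterpart for Lipschitz norms.

\begin{prop}\label{PropTransfer}
Let $\alpha>0$, $1\le p,u,\tau\le\infty$, $0<q\le\infty$ and $\beta=b-1/q>0$. Put $N(g)=\|(2^{jd(1/u-1/p)}\|g_j\|_u)_j\|_{\ell_\tau}$.
\begin{enumerate}[\upshape(i)]
\item If $u\le p$ and $\|g\|_p\lesssim N(g)$ for all $g\in L_p$, then every distribution $f$ satisfies
\[
\|f\|_{\Lip^{(\alpha,-b)}_{p,q}}\lesssim\|c(f;u)\|_{-\beta,\tau,q}.
\]
\item If $u\ge p$ and $N(g)\lesssim\|g\|_p$ for all $g\in L_p$, then every $f\in L_p$ satisfies
\[
\|c(f;u)\|_{-\beta,\tau,q}\lesssim\|f\|_{\Lip^{(\alpha,-b)}_{p,q}}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $c=c(f;u)$, $C_n=\|c\|_{\ell_\tau(I_n)}$ and $W(t)=t^{-\alpha}\omega_\alpha(f,t)_p$. Split $(0,1]$ into the intervals $J_n=\{t:2^n\le1-\log_2t<2^{n+1}\}$, $n\ge0$, and let
\[
A_n=\|(1-\log t)^{-b}W(t)\|_{L_q(J_n,\,\dint t/t)}.
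\]
The Lipschitz quasi-norm of $f$ equals $\|f\|_p+\|(A_n)_n\|_{\ell_q}$. Since $1-\log t\asymp2^n$ on $J_n$ and $\int_{J_n}\dint t/t=2^n\log2$, we have
\begin{equation}\label{An}
2^{-n\beta}\inf_{J_n}W\lesssim A_n\lesssim2^{-n\beta}\sup_{J_n}W.
\end{equation}

(i): Assume that $\|c\|_{-\beta,\tau,q}<\infty$. By \eqref{Nik},
\[
\|f_j\|_p\lesssim2^{-j\alpha}c_j\lesssim2^{-j\alpha}(1+j)^\beta\|c\|_{-\beta,\tau,q}.
\]
Thus $f\in L_p$ and $\|f\|_p\lesssim\|c\|_{-\beta,\tau,q}$. Applying the hypothesis to $g=\Delta_h^\alpha f$ with $|h|\le t$, and then \eqref{DiffUp}, we obtain
\[
W(t)\lesssim\big\|\big(\min\{1,(2^jt)^{-\alpha}\}\,c_j\big)_j\big\|_{\ell_\tau}.
\]
Let $t\in J_n$. If $j\in I_m$ and $m\ge n+2$, then $\log_2(2^jt)>2^m-2^{n+1}\ge2^{m-1}$, so that $(2^jt)^{-\alpha}\le2^{-\alpha2^{m-1}}\lesssim2^{-2\beta(m-n)}$. Therefore, by \eqref{An},
\[
A_n\lesssim2^{-n\beta}\Big(\sum_{m\le n+1}C_m+\sum_{m\ge n+2}2^{-2\beta(m-n)}C_m\Big)\lesssim\sum_{m\ge0}2^{-\beta|n-m|}\,2^{-m\beta}C_m.
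\]
Now \eqref{Conv} gives $\|(A_n)_n\|_{\ell_q}\lesssim\|c\|_{-\beta,\tau,q}$.

(ii): By \eqref{Young}, $C_0=\|f_0\|_u\lesssim\|f\|_p$. Let $n\ge1$ and $t\in J_{n+1}$. Then $t\le2^{-j}$ for all $j\in I_n$, so \eqref{DiffLow} applies to each of these $f_j$. Together with the hypothesis, this gives
\[
C_n\lesssim t^{-\alpha}\sum_{l=1}^dN(\Delta^\alpha_{te_l}f)\lesssim W(t).
\]
Hence $2^{-n\beta}C_n\lesssim A_{n+1}$ by \eqref{An}, and we finish by taking $\ell_q$-quasi-norms.
\end{proof}

\subsection{Embeddings of Jawerth--Franke type}
We can now prove \cite[Theorem 4.4]{DHT}.

\begin{thm}\label{ThmJF}
Let $\alpha>0$, $1\le p_0<p<p_1\le\infty$, $0<q\le\infty$, $b>1/q$, and $s_i=\alpha+d(1/p_i-1/p)$. Then the embeddings \eqref{JF1} and \eqref{JF2} hold, both on $\R^d$ and on $\T^d$.
\end{thm}

\begin{proof}
Let $\beta=b-1/q$. Lemma \ref{LemLp} and Proposition \ref{PropTransfer} with $\tau=p$ yield
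\begin{equation}\label{Sandwich}
\|c(f;p_1)\|_{-\beta,p,q}\lesssim\|f\|_{\Lip^{(\alpha,-b)}_{p,q}}\lesssim\|c(f;p_0)\|_{-\beta,p,q}.
\end{equation}
Let $\kappa\in\R$ and $0<r\le\infty$. By Lemma \ref{LemSeq}, the inequality $\|x\|_{-\beta,p,q}\lesssim\|x\|_{-b+\kappa,r,r}$ holds if and only if
\begin{equation}\label{CondA}
\kappa\ge\frac1q+\Big(\frac1p-\frac1r\Big)_+,\quad\text{with strict inequality if }r>q.
\end{equation}
Likewise, $\|x\|_{-b+\kappa,r,r}\lesssim\|x\|_{-\beta,p,q}$ holds if and only if
\begin{equation}\label{CondB}
\kappa\le\frac1q-\Big(\frac1r-\frac1p\Big)_+,\quad\text{with strict inequality if }r<q.
\end{equation}
In view of \eqref{BesovSeq} and \eqref{Sandwich}, condition \eqref{CondA} implies $B^{s_0,-b+\kappa}_{p_0,r}\hookrightarrow\Lip^{(\alpha,-b)}_{p,q}$, and condition \eqref{CondB} implies $\Lip^{(\alpha,-b)}_{p,q}\hookrightarrow B^{s_1,-b+\kappa}_{p_1,r}$. Finally, \eqref{CondA} is satisfied by $(\kappa,r)=(1/\min\{p,q\},q)$ and $(1/q,\min\{p,q\})$, while \eqref{CondB} is satisfied by $(\kappa,r)=(1/\max\{p,q\},q)$ and $(1/q,\max\{p,q\})$.
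\end{proof}

\section{Optimality}

The sufficient conditions just obtained are also necessary.

\begin{thm}\label{ThmSharp}
Under the assumptions of Theorem \ref{ThmJF}, let $\kappa\in\R$ and $0<r\le\infty$. Then, both on $\R^d$ and on $\T^d$,
\begin{align*}
B^{s_0,-b+\kappa}_{p_0,r}\hookrightarrow\Lip^{(\alpha,-b)}_{p,q}&\iff\text{\eqref{CondA} holds},\\
\Lip^{(\alpha,-b)}_{p,q}\hookrightarrow B^{s_1,-b+\kappa}_{p_1,r}&\iff\text{\eqref{CondB} holds}.
\end{align*}
\end{thm}

\begin{rem}
For $r=q$, the two conditions read $\kappa\ge1/\min\{p,q\}$ and $\kappa\le1/\max\{p,q\}$. For $\kappa=1/q$, they read $r\le\min\{p,q\}$ and $r\ge\max\{p,q\}$. These are the four equivalences of \cite[Theorem 9.1]{DHT}, now for all $1\le p_0<p<p_1\le\infty$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Only necessity remains to be shown. Take a smooth $\eta\ge0$, supported in $\{|\xi-e_1|\le1/4\}$ and equal to $1$ on $\{|\xi-e_1|\le1/8\}$. For $j\ge0$, let
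\[
\psi^j(z)=\int_{\R^d}\eta(2^{-j}\xi)e^{i\xi\cdot z}\,\dint\xi\quad\text{on }\R^d,\qquad
\psi^j(z)=\sum_{k\in\Z^d}\eta(2^{-j}k)e^{ik\cdot z}\quad\text{on }\T^d.
\]
On the spectrum of $\psi^j$ we have $\varphi_j=1$ and $\varphi_k=0$ for $k\ne j$. The kernel bounds preceding \eqref{Young} give $\|\psi^j\|_u\lesssim2^{jd(1-1/u)}$, while \eqref{Nik} gives $2^{jd}\lesssim\psi^j(0)\lesssim2^{jd/u}\|\psi^j\|_u$. Thus $\|\psi^j\|_u\asymp2^{jd(1-1/u)}$ for all $1\le u\le\infty$.

Given a finitely supported non-negative sequence $x$, put
\[
f=\sum_jx_j\,2^{-j(\alpha+d-d/p)}\psi^j.
\]
Then $c(f;u)_j\asymp x_j$ for every $u$. So the two sides of \eqref{Sandwich} are equivalent, and with \eqref{BesovSeq} we obtain
\[
\|f\|_{\Lip^{(\alpha,-b)}_{p,q}}\asymp\|x\|_{-\beta,p,q},\qquad\|f\|_{B^{s_i,-b+\kappa}_{p_i,r}}\asymp\|x\|_{-b+\kappa,r,r},\quad i=0,1.
\]
Each embedding therefore implies the corresponding inequality for all such $x$. By Lemma \ref{LemSeq}, this forces \eqref{CondA} or \eqref{CondB}, respectively.
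\end{proof}

\section{Further embeddings}

We end by deriving Theorems 4.1, 5.3 and 5.8(i) of \cite{DHT}, the last one for $b>1/q$. We do not revisit their optimality. Throughout, $0<q\le\infty$, $\beta=b-1/q>0$, and $\X$ is $\R^d$ or $\T^d$.

\subsection{Fixed integrability}
Here, and only here, we use the Littlewood--Paley theorem: if $1<p<\infty$ and $g\in L_p$, then $\|g\|_p\asymp\|(\sum_j|g_j|^2)^{1/2}\|_p$. See \cite[Section 2.5.6]{Triebel} and \cite[Chapter 3]{SchmeisserTriebel}.

\begin{cor}
Let $\alpha>0$ and $1<p<\infty$. Then
\begin{gather*}
B^{\alpha,-b+1/\min\{2,p,q\}}_{p,q}\hookrightarrow\Lip^{(\alpha,-b)}_{p,q}\hookrightarrow B^{\alpha,-b+1/\max\{2,p,q\}}_{p,q},\\
B^{\alpha,-b+1/q}_{p,\min\{2,p,q\}}\hookrightarrow\Lip^{(\alpha,-b)}_{p,q}\hookrightarrow B^{\alpha,-b+1/q}_{p,\max\{2,p,q\}}.
\end{gather*}
\end{cor}

\begin{proof}
By the Littlewood--Paley theorem and Minkowski's inequality,
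\[
\|(\|g_j\|_p)_j\|_{\ell_{\max\{2,p\}}}\lesssim\|g\|_p\lesssim\|(\|g_j\|_p)_j\|_{\ell_{\min\{2,p\}}}.
\]
Proposition \ref{PropTransfer} with $u=p$ turns this into
\[
\|c(f;p)\|_{-\beta,\max\{2,p\},q}\lesssim\|f\|_{\Lip^{(\alpha,-b)}_{p,q}}\lesssim\|c(f;p)\|_{-\beta,\min\{2,p\},q}.
\]
Now apply \eqref{BesovSeq} and Lemma \ref{LemSeq} as before, with $p$ replaced by $\min\{2,p\}$ in \eqref{CondA} and by $\max\{2,p\}$ in \eqref{CondB}.
\end{proof}

\subsection{Sobolev and Br\'ezis--Wainger embeddings}
The sequence $c(f;u)$ depends on $\alpha$ and $p$ only through $\alpha-d/p$. This allows us to compare Lipschitz spaces for which that number is the same.

\begin{cor}
\begin{enumerate}[\upshape(i)]
\item Let $1<p_0<p_1<\infty$ and $\alpha_0,\alpha_1>0$ with $\alpha_0-d/p_0=\alpha_1-d/p_1$. Then $\Lip^{(\alpha_0,-b)}_{p_0,q}\hookrightarrow\Lip^{(\alpha_1,-b)}_{p_1,q}$.
\item Let $1<p<\infty$ and $\alpha>0$. Then $\Lip^{(\alpha+d/p,-b)}_{p,q}\hookrightarrow\Lip^{(\alpha,-b-1+1/p)}_{\infty,q}$.
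\end{enumerate}
\end{cor}

\begin{proof}
(i): Choose $p_0<u<p_1$. Two applications of \eqref{Sandwich} give
\[
\|f\|_{\Lip^{(\alpha_1,-b)}_{p_1,q}}\lesssim\|c(f;u)\|_{-\beta,p_1,q}\le\|c(f;u)\|_{-\beta,p_0,q}\lesssim\|f\|_{\Lip^{(\alpha_0,-b)}_{p_0,q}}.
\]

(ii): Let $c=(2^{j\alpha}\|f_j\|_\infty)_j$. Since $\|g\|_\infty\le\sum_j\|g_j\|_\infty$, Proposition \ref{PropTransfer}(i) applies in $L_\infty$ with $u=\infty$ and $\tau=1$. Combining it with Lemma \ref{LemSeq} and \eqref{Sandwich}, we get
\[
\|f\|_{\Lip^{(\alpha,-b-1+1/p)}_{\infty,q}}\lesssim\|c\|_{-\beta-1+1/p,1,q}\lesssim\|c\|_{-\beta,p,q}\lesssim\|f\|_{\Lip^{(\alpha+d/p,-b)}_{p,q}}.\qedhere
\]
\end{proof}

\end{document}
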